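\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\br}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Categorification of Kauffman brackets of graphs]{A finite-dimensional categorification of Kauffman brackets of trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate to each colored framed trivalent graph in $S^3$ a finite-dimensional bigraded vector space whose Euler characteristic is Costantino's integral renormalization of the Kauffman bracket. It is an isotopy invariant, and it depends on the framing only through a shift of the degrees. The construction starts from the Batson--Seed deformation of Khovanov homology. The quantum factorials in the denominator of the renormalization appear as the ranks of matrix algebras acting on the homology.
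\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Kauffman bracket $\langle G,col\rangle$ of a colored framed trivalent graph $G\subset S^3$, also called a quantum spin network, extends the colored Jones polynomials of links \cite{KL}. Unlike them, it is only a rational function of $q^{1/2}$. Costantino \cite{Co} proved the conjecture of Garoufalidis and van der Veen (see \cite{GV}) that
\begin{equation}\label{eq:norm}
\br{G,col}=\langle G,col\rangle\,\frac{\prod_e[2col(e)]!}{\prod_v[a_v+b_v-c_v]!\,[b_v+c_v-a_v]!\,[c_v+a_v-b_v]!}
\end{equation}
is a Laurent polynomial with integer coefficients. Here $e$ runs over the non-closed edges and $a_v,b_v,c_v$ are the colors at the vertex $v$. One of his motivations was categorification. Khovanov homology \cite{Kh1} suggests that such a polynomial should be the Euler characteristic of a finite-dimensional homology theory.

The known theories do not provide one. The categorified Jones--Wenzl projectors of Cooper--Krushkal \cite{CK}, Rozansky \cite{Ro} and Frenkel--Stroppel--Sussan \cite{FSS} give infinite-dimensional groups, whose Euler characteristic is a power series expansion of $\langle G,col\rangle$. Hogancamp \cite{Ho} obtained bounded complexes from them by multiplying each projector by factors $1-q^{2k}$. This is analogous to the numerator of \eqref{eq:norm}, but does not account for the denominator. For colored \emph{links} there are finite-dimensional theories, due to Khovanov \cite{Kh2} and to Cautis, Robert--Wagner and Queffelec--Rose--Sartori \cite{Ca,RW,QRS}. The latter are defined on closures of oriented braid-like webs, where one color at each vertex is the sum of the other two.

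Our main result treats all graphs and all admissible colorings (see Section \ref{sec:main} for the construction).

\begin{teo}[Categorification of the renormalized Kauffman brackets]\label{teo:main}
To each admissibly colored trivalent graph $(G,col)$ in $S^3$ with an oriented framing one can associate a finite-dimensional bigraded $\mq$-vector space
$$H(G,col)=\bigoplus_{\delta\in\mz,\ j\in\frac12\mz}H^{\delta,j}(G,col)$$
with the following properties.
\begin{enumerate}
\item Its isomorphism type is invariant under isotopy.
\item $\sum_{\delta,j}(-1)^\delta q^j\dim H^{\delta,j}(G,col)=\br{G,col}$.
\item Changing the framing only shifts the bidegree. A positive full twist on an edge of color $c$ shifts it by $(2c,2(c^2+c))$.
\end{enumerate}
\end{teo}

The proof does not use the integrality of \eqref{eq:norm}, so it gives a new proof of it. For a knot colored by $\frac12$, the dimension of $H$ is twice that of reduced Khovanov homology (Example \ref{ex:knot}). We work over $\mq$, and we make no claim of functoriality under cobordisms.

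The construction has three steps. First, we deform Khovanov homology by a variable $y$ on each strand, following Batson--Seed \cite{BS} and Gorsky--Hogancamp \cite{GH}, and we glue tangles in the manner of Khovanov--Rozansky \cite{KR}. In this setting there is a bounded complex categorifying $[n]!$ times the Jones--Wenzl projector. It comes from a copy of the category of Soergel bimodules in the variables $y$. This is a form of the Koszul duality of \cite{BY,AMRW}, and we prove the version we need by localization in codimension one, a method going back to \cite{AJS}.

The resulting homology is finitely generated over a polynomial ring, but infinite-dimensional. The second step introduces a differential $\omega$ on it, suggested by the differential used for closed braids in \cite{Ca,RW}. It preserves the Euler characteristic and kills everything away from $y=0$.

The third step lets commuting matrix algebras act on what remains. Their ranks account for the denominator of \eqref{eq:norm}.

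\subsection{Structure of the paper}
In Section \ref{sec:curved} we recall the Kauffman bracket and define the complexes of tangles. In Section \ref{sec:boxes} we construct the categorified projectors. In Section \ref{sec:omega} we define $\omega$ and prove that its homology is finite-dimensional. In Section \ref{sec:main} we define $H(G,col)$ and prove Theorem \ref{teo:main}.

\section{Kauffman brackets via curved complexes}\label{sec:curved}
\subsection{The definition of Kauffman brackets}
We use the conventions of \cite{Co}. A framing of $G$ is an oriented surface retracting onto $G$, and diagrams carry the blackboard framing. Edges without vertices are allowed and are called closed. A coloring takes values in $\frac12\mathbb{N}$ and we set $n_e=2col(e)$. A vertex with colors $a,b,c$ has three \emph{angles} $\alpha$, of \emph{thickness} $n_\alpha=a+b-c$, $b+c-a$ and $c+a-b$. The coloring is admissible if all the $n_\alpha$ are in $\mathbb{N}$.

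The \emph{cable} of a diagram of $G$ is obtained by replacing each edge $e$ with $n_e$ parallel strands and joining them, without crossings, by $n_\alpha$ strands along each angle $\alpha$. Let $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $\one$ be the identity tangle and $U_s$ the cup-cap on the strands $s,s+1$. The Jones--Wenzl projector $JW_n$ is the unique element of the Temperley--Lieb algebra which is killed by all $U_s$ and in which $\one$ has coefficient $1$.

To compute $\langle G,col\rangle$, insert $JW_{n_e}$ in each edge of the cable and apply Kauffman's rules: a positive crossing is $q^{1/2}\one+q^{-1/2}U$ and a circle is $-[2]$. The denominator of \eqref{eq:norm} is $\prod_\alpha[n_\alpha]!$.

\subsection{Curved complexes}
Consider a disc with $2m$ boundary points. We use Bar-Natan's category \cite{BN} over $\mq$. Its objects are crossingless tangles. Its morphisms are dotted cobordisms, modulo the following relations: a sphere is $0$, a dotted sphere is $1$, two dots on a component are $0$, and a tube is the sum of the two ways of cutting it and dotting one side. A cobordism $S$ has degree $m-\chi(S)+2\,\#\{\text{dots}\}$. The dot at a boundary point $p$ is a central endomorphism $x_p$.

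All objects are bigraded by $(\delta,j)$. A cobordism of degree $k$ has bidegree $(k,k)$, and differentials have bidegree $(1,0)$. Signs follow the Koszul rule for the usual homological degree $t=\delta-j$, up to a constant shift. We write $q^kX$ for the shift of $X$ by $(0,k)$, and $[n]X$, $[n]!X$ for the corresponding direct sums. The Euler characteristic is $\chi=\sum(-1)^\delta q^j\dim$.

A circle is isomorphic to two empty tangles, in bidegrees $\pm(1,1)$, and we always remove circles in this way. Between tangles without circles, cobordisms have nonnegative degree, and those of degree $0$ are multiples of identities.

Shade the boundary intervals of the disc alternately. Put $\epsilon_p=1$ if the interval following $p$ is shaded and $\epsilon_p=-1$ otherwise. Let $R_\partial=\mq[y_p]$, with one variable of bidegree $(0,-2)$ for each boundary point.

\begin{defi}
A \emph{curved complex} is a finite sum $X=\bigoplus_\tau\tau\otimes M_\tau$, where the $\tau$ are tangles without crossings or circles and the $M_\tau$ are bigraded $R_\partial$-modules bounded in $\delta$, with an $R_\partial$-linear endomorphism $d$ of bidegree $(1,0)$ such that
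$$d^2=w:=\sum_p\epsilon_p\,y_p\,x_p .$$
It is \emph{free} if all the $M_\tau$ are free.
\end{defi}

The $R_\partial$-linear morphisms from $X$ to $Y$ form an ordinary complex $\Hom(X,Y)$. Write $d=d_0+d_1+\cdots$ according to the degree of the cobordisms. Since $w$ has cobordism degree $2$, we have $d_0^2=0$ and $d_0d_1+d_1d_0=0$. We call $(M_\tau,d_0)$ the \emph{coefficient complex} of $\tau$. A closed morphism is a \emph{weak equivalence} if it induces quasi-isomorphisms of all coefficient complexes. We write $\simeq$ for isomorphism in the category where weak equivalences are inverted. A \emph{free model} of $X$ is a free complex equivalent to $X$.

To glue curved complexes, glue the tangles and take the tensor product of the modules over the variables at the glued points. The shadings must match, so the terms of $w$ at these points cancel. Their variables remain as internal variables.

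We say that $X$ is \emph{linear} if its coefficient complexes have cohomology only in $\delta=0$. Its \emph{short model} is then $X^\flat=\bigoplus\tau\otimes H^0(M_\tau)$, with the differential induced by $d_1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $X$ is free, $\Hom(X,-)$ sends weak equivalences to quasi-isomorphisms. Hence equivalent free complexes are homotopy equivalent.
\item Gluing with a complex whose modules are flat over the shared variables preserves weak equivalences.
\item If $X$ is linear then $X\simeq X^\flat$. If $X,Y$ are linear and $X$ is free, the cohomology of $\Hom(X,Y)$ in $\delta=0$ is the module of families of maps $H^0(M_\tau)\to H^0(N_\tau)$ commuting with $d_1$, where $N_\tau$ are the modules of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Filter $\Hom(X,Y)$ by cobordism degree. The filtration is finite, and its quotients are sums of complexes $\Hom(M_\tau,N_{\tau'})$ with $M_\tau$ bounded and free.

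(2) Filter the coefficient complexes of the glued object by the degree $\delta$ in $M_\tau\otimes N_{\tau'}$, not counting the new circles. The associated graded differential is $d_0\otimes1+1\otimes d_0$, and the claim follows by flatness.

(3) The component $d_k$ changes the degree $\delta$ of the coefficients by $1-k$. So the truncations $M_\tau^{<0}\oplus(\ker d_0)^0$ form a subcomplex, which maps by weak equivalences to $X$ and to $X^\flat$. The spectral sequence of the filtration in (1) starts with the cobordisms $\tau\to\tau'$ of degree $k\ge0$ tensored with $\operatorname{Ext}^l(H^0M_\tau,H^0N_{\tau'})$, in total degree $k+l$. In total degree $0$ only the kernel of its first differential survives.
\end{proof}

We write $\Hom^k(X,Y)$ for the cohomology in $\delta=k$, computed with a free model of $X$. Short exact sequences of curved complexes give long exact sequences of these groups. All of the above remains valid after localizing the variables, if we forget $j$ and keep the parity of $t$.

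\subsection{Explicit formulas for the elementary complexes}\label{sub:formulas}
Let $K(f;g)$ be the exterior algebra on a generator $\theta$ of bidegree $(-1,-2)$, with the operator $f\partial_\theta+g\theta$, whose square is $fg$. To an \emph{arc} with ends $p,p'$ we associate the arc tensored with $R_\partial\otimes K(\epsilon_p(y_p-y_{p'});x_p)$.

Now take two strands, with variables $y_1,y_2$ at the bottom and $y_1',y_2'$ at the top. Assume $w=y_1x_1-y_2x_2-y_1'x_1'+y_2'x_2'$; for the other shading replace $y$ by $-y$ throughout. Set
$$u=y_1+y_2-y_1'-y_2',\quad a=y_1-y_1',\quad b=y_2-y_1',\quad \xi=x_1+x_2',\quad \zeta=x_2'-x_2 .$$
Let $\sigma$ denote either saddle between $\one$ and $U$. On both tangles,
\begin{equation}\label{eq:rel}
w=-ux_2'+a\xi+b\zeta,\qquad \sigma^2=\xi,\qquad \zeta\sigma=0,\qquad\text{and }\zeta=0\text{ on }\one .
\end{equation}
After a change of basis, the complex of two vertical arcs is
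$$I=K(u;-x_2')\otimes K(a;\xi)\otimes\one .$$
To the positive and negative \emph{crossings} we associate
$$\Delta^{\pm}=K(u;-x_2')\otimes K(b;\zeta)\otimes\big(q^{\pm1/2}\one\rightleftarrows q^{\mp1/2}U\big).$$
In $\Delta^+$ the map to the right is $\sigma$ and the map to the left is $a\sigma$. In $\Delta^-$ they are $a\sigma$ and $\sigma$.

We also need a four-valent \emph{singular vertex}, whose ends are divided into a bottom side and a top side. Its complex is $T=K(u;-x_2')\otimes T'$. Here $T'$ has summands $\one_0,U_0,U_1,\one_1$ in bidegrees $(0,1),(0,0),(-1,-2),(-1,-3)$, and
\begin{align*}
d\one_0&=\sigma\,U_0, & dU_0&=a\sigma\,\one_0+\zeta\,U_1,\\
dU_1&=b\,U_0-\sigma\,\one_1, & d\one_1&=ab\,\one_0-a\sigma\,U_1 .
\end{align*}
At $y=0$, $T'$ is the four-term complex of \cite{Ho}. In all cases $d^2=w$ follows from \eqref{eq:rel}.

These complexes are free and linear. Put $B=R_\partial/(u,ab)$, which is the Soergel bimodule of the transposition. Then $I^\flat=\one\otimes B/(a)$, both tangles of $(\Delta^\pm)^\flat$ have coefficients $B/(b)$, and
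$$T^\flat=\big(q\,\one\otimes B\rightleftarrows U\otimes B/(b)\big),$$
where the maps are $\sigma$ times the projection and $\sigma$ times multiplication by $a$. The ideals $bB\cong B/(a)$ and $aB\cong B/(b)$ give two exact sequences of short models:
\begin{align}
0\to q^{-1}I\to &\ T\to q^{1/2}\Delta^+\to0,\label{eq:plus}\\
0\to q^{-1/2}\Delta^-\to &\ T\to qI\to0.\label{eq:minus}
\end{align}
Suppose $y_1-y_2$ is inverted. Then $B=B/(a)\times B/(b)$, so these sequences split. Moreover $\Delta^+\simeq\Delta^-$, by the map equal to $1$ on $\one$ and to $a=y_1-y_2$ on $U$. This is the \emph{crossing change} of \cite{BS}.

\begin{lemma}\label{lem:ext}
$\Hom^k(I,\Delta^-)=0$ for $k\ne1,4$, and $\Hom^k(I,\Delta^+)=0$ for $k\ne3,6$. The module $\Hom^1(I,\Delta^-)$ is cyclic, and is generated by the class of \eqref{eq:minus}.
\end{lemma}
\begin{proof}
Use the short model of $\Delta^\pm$. Then $\Hom(I,\Delta^\pm)$ involves the duals $\theta_u^*,\theta_a^*$ of the two Koszul generators of $I$, each of bidegree $(1,2)$. Since $a$ is not a zero divisor on $B/(b)$, the complex is quasi-isomorphic to the quotient formed by its $\theta_a^*$-component modulo $a$. This quotient is
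$$\theta_a^*\cdot\mq[y]\otimes C^\pm\otimes\Lambda[\theta^*_u].$$
Here $C^-$ is $\Hom(\one,U)\xrightarrow{\sigma}\Hom(\one,\one)$, $C^+$ is $\Hom(\one,\one)\xrightarrow{\sigma}\Hom(\one,U)$, and the remaining part of the differential is $\pm x_2'\,\partial/\partial\theta_u^*$.

The cohomology of $C^\pm$ is free of rank one over $\mq[x_2']/(x_2'^2)$. Its generator is $1$, with $\delta=0$, for $C^-$, and $x_1-x_2$, with $\delta=2$, for $C^+$. The classes that survive are the generator and its multiple by $x_2'\theta_u^*$. This gives the stated degrees. With the shifts in \eqref{eq:minus}, the generator of $\Hom^1$ has bidegree $(1,0)$. Finally \eqref{eq:minus} does not split, because $B\to B/(a)$ does not.
\end{proof}

\subsection{Moves}
A \emph{singular diagram} is a tangle diagram made of arcs, crossings and singular vertices. Shade it as a checkerboard, cut it into these pieces and glue their complexes. The result is a free curved complex.

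\begin{prop}\label{prop:moves}
Up to homotopy equivalence, this complex is independent of the cuts. It is invariant under planar isotopy, under the second and third Reidemeister moves, and under passing a strand over or under a singular vertex. The first Reidemeister move shifts it by $\pm(1,\frac32)$.
\end{prop}
\begin{proof}
Replacing an arc by its short model shows that gluing an arc to one end of a free complex only renames a variable. The complex $T^\flat$ is invariant under a half turn, which exchanges $y_1$ with $y_2'$ and $y_2$ with $y_1'$.

For a braid on $n$ strands, glue the short models. The result is $C\otimes\mq[y_1,\dots,y_n]$, with a differential which reduces modulo $y$ to Bar-Natan's complex $C$ of the braid. Suppose that two such complexes have the same permutation and that their reductions $C,C'$ are homotopy equivalent. Since $y$ has $\delta=0$, the obstructions to extending the equivalence order by order in $y$ lie in the cohomology of $\Hom(C,C')$ in $\delta=1$. But $C$ is invertible, so this cohomology is $\Hom(\one,\one)$, which lives in even degrees. The process stops because $j$ is bounded on $\Hom(C,C')$, and the extension is a weak equivalence by Nakayama's lemma. Together with \cite{BN}, this proves invariance under the second and third moves and under rotating a crossing.

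Closing two ends of $(\Delta^\pm)^\flat$ with an arc adds the Koszul complex of the non-zero-divisor $y_1-y_2$. The result is weakly equivalent to the quotient by $y_1-y_2$, which is Bar-Natan's complex of a kink tensored with $\mq[y]$. This gives the first move.

Finally, let $\beta$ be a braid on three strands which carries one strand over, or under, the other two. Conjugation by $\beta$ is an equivalence which fixes $I$ and sends the crossing $\Delta_1^-$ of the strands $1,2$ to the crossing $\Delta_2^-$ of the strands $2,3$. The third strand multiplies the groups of Lemma \ref{lem:ext} by the endomorphisms of an arc, which are $\mq[y]$ in $\delta=0$ and $\delta=3$. So $\Hom^1(I,\Delta_s^-)$ is still cyclic, and its homogeneous generator is unique up to a scalar. The singular vertex is the extension defined by this generator, so conjugation sends one singular vertex to the other.
\end{proof}

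\section{Categorified projectors}\label{sec:boxes}
Consider $n$ vertical strands, and write $XY$ for $X$ placed below $Y$. Let $R$ be the polynomial ring in the bottom variables and $R_+$ the ideal they generate. Let $E_s$ be the complex $T$ placed on the strands $s,s+1$, and call a product of $E_s$'s a \emph{word}. The empty word is $I$. Let $\cT_n$ be the category of formal direct summands of sums of $q$-shifts of words, with morphisms $\Hom^0$.

Let $V(X)$ be the cohomology of the coefficient complex of $\one$ in $X$. It is a bimodule over the bottom and top variables. A composite of two tangles is $\one$ only if both are, so $V$ takes products of crossings and singular vertices to tensor products of bimodules. A crossing goes to the invertible bimodule of the transposition, and $E_s$ goes to $B_s=q\,R\otimes_{R^s}R$. Recall that Soergel bimodules are the direct summands of sums of shifts of products of the $B_s$.

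\begin{lemma}\label{lem:linear}
Every word is linear, and the modules of its short model are free of finite rank over $R$. The short model of $E_s^m$ has the form $\one\otimes M\rightleftarrows U_s\otimes M'$, with the map $M\to M'$ surjective.
\end{lemma}
\begin{proof}
Assume the first claim for $X$. By Lemma \ref{lem:basic}, $XE_s\simeq X^\flat E_s^\flat$, and the coefficient complexes of $X^\flat E_s^\flat$ are bounded complexes of finitely generated free $R$-modules. It suffices to show that modulo $R_+$ they have cohomology only in $\delta=0$.

Filter $X^\flat/R_+X^\flat$ by the homological degree $t$, which is raised both by the differential and by the top variables. The quotients are sums of tangles $\tau$ in degree $\delta=0$, with $d=0$ and $y=0$. For such a tangle, $\tau E_s^\flat$ is
$$\tau\cdot1\xrightarrow{\ \sigma\ }\tau U_s\xrightarrow{\ \sigma\ }\tau\cdot a ,$$
where $1,a$ is a basis of $B/(y_1,y_2)$. If no arc of $\tau$ joins the top points $s,s+1$, then $\tau U_s$ has no circle and all three terms lie in $\delta=0$. Otherwise $\tau U_s$ is $\tau$ with a circle. The first saddle then has an identity component onto one generator of the circle, and the second is the identity on the other generator. So the coefficient complexes are acyclic. This proves the first claim.

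For $X=E_s^{m-1}$ only $\tau=\one$ and $\tau=U_s$ occur. The second contributes nothing, and for the first the map from $\one$ to $U_s$ is onto. Nakayama's lemma gives the second claim.
\end{proof}

\begin{teo}\label{teo:soergel}
The functor $V$ is a monoidal equivalence from $\cT_n$ to the category of Soergel bimodules.
\end{teo}
\begin{proof}
We must show that for words $X,Y$ the map
\begin{equation}\label{eq:V}
\Hom^0(X,Y)\longrightarrow\Hom_{\mathrm{bimod}}(VX,VY)
\end{equation}
is bijective.

First let $X$ and $Y$ be powers of the same $E_s$, say with $s=1$. Write $f:M\to M'$ and $g:M'\to M$ for the coefficients of the two saddles in $X^\flat$. Comparing the coefficients of the dots in $d^2=w$ gives $gf=\pm a$ and $fg=\pm(y_1-y_2)$. Since $M'$ is free over $R$, $g$ is injective. By Lemma \ref{lem:linear}, $f$ is surjective. So $g$ identifies $M'$ with $aM$, and $f$ with multiplication by $\pm a$. The same holds for $Y$. Hence every bimodule map $VX\to VY$ extends uniquely to $X^\flat\to Y^\flat$, and \eqref{eq:V} is bijective by Lemma \ref{lem:basic}(3).

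In general, Lemmas \ref{lem:basic}(3) and \ref{lem:linear} show that both sides of \eqref{eq:V} are kernels of maps between free $R$-modules of finite rank. So they are reflexive, and it suffices to prove bijectivity after localizing at a prime $\mathfrak p\subset R$ of height at most one. Such a prime contains at most one difference $y_i-y_k$. Call the strands starting at $i$ and $k$ \emph{special}; if there is no such difference, choose any pair.

Go up through the localized word, using the short models of its factors. If a singular vertex involves a non-special strand, the difference of its two bottom variables is invertible, and we split it as the sum of $I$ and a crossing. If it involves the two special strands we keep it, and call its two outgoing strands special. The invertibility persists, because the variable of a special strand is always a root of $(z-y_i)(z-y_k)$.

Thus $X_{\mathfrak p}$ is a direct sum of singular braids in which the special strands meet only at singular vertices and every crossing can be changed. Put the special strands in the lowest layer and the other strands in separate layers, in a fixed order. By Proposition \ref{prop:moves}, each summand is equivalent to $\beta E_1^m\beta'$. The braid $\beta$ depends only on $i,k$, and the braid $\beta'$ depends only on the top positions of the non-special strands. The same holds for $Y_{\mathfrak p}$.

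If these positions differ for two summands, some element $y_p'-y_l$ acts as zero on one and invertibly on the other, and both sides of \eqref{eq:V} vanish. If they agree, we cancel the invertible complexes $\beta,\beta'$ and are back in the first case.
\end{proof}

We use two facts from \cite{So}. The bimodule $B_{w_0}=q^{n(n-1)/2}R\otimes_{R^{S_n}}R$ is a Soergel bimodule. The split Grothendieck ring of Soergel bimodules is the Hecke algebra, generated by the classes of the $B_s$.

\begin{defi}
The \emph{box} $T_n$ is the object of $\cT_n$ with $V(T_n)=B_{w_0}$.
\end{defi}

A diagram with boxes is treated as a direct summand of a singular diagram, by means of the idempotents defining the boxes.

\begin{cor}\label{cor:box}
\begin{enumerate}
\item $T_n$ is invariant under a half turn, and a strand can pass over or under it.
\item If $T_m$ is placed on $m$ consecutive strands, then $T_nT_m\simeq[m]!\,T_n$.
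\item $T_n\Delta_s^\pm\simeq q^{\pm1/2}T_n$.
\item If $X\simeq Y\beta$, with $Y\in\cT_n$ and $\beta$ a braid, then $V$ is bijective on $\Hom^0(X,X)$.
\end{enumerate}
\end{cor}
\begin{proof}
A half turn and conjugation by the braid carrying a strand across both take words to words, by Proposition \ref{prop:moves}. They take $B_{w_0}$ to $B_{w_0}$ under $V$, so (1) follows from Theorem \ref{teo:soergel}. Part (2) holds because $R$ is free over $R^{S_m}$, with graded rank $[m]!$ up to a shift.

For (3), apply $T_n$ to \eqref{eq:plus}. Under $V$, the map $q^{-1}T_n\to T_nE_s$ becomes multiplication by $b$ from $q^{-1}B_{w_0}$ to $q\,B_{w_0}\otimes_{R^s}R$. It is split injective with cokernel $qB_{w_0}$, because $1,y_{s+1}$ is a basis of $R$ over $R^s$. Hence $q^{1/2}T_n\Delta^+_s\simeq qT_n$, and $\Delta_s^-$ is the inverse of $\Delta_s^+$. Part (4) holds because $\beta$ and $V(\beta)$ are invertible.
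\end{proof}

\section{A differential with finite-dimensional homology}\label{sec:omega}
Let $X$ be a free curved complex, with bases chosen in its modules, and let $p$ be a boundary point. Define
$$h_p=\epsilon_p\frac{\partial d}{\partial y_p},\qquad \eta_p=x_ph_p .$$
Brackets will denote graded commutators. Differentiating $d^2=w$ gives $[d,h_p]=x_p$, hence
\begin{equation}\label{eq:eta}
[d,\eta_p]=x_p^2=0 .
\end{equation}
The operator $\eta_p$ is odd, of bidegree $(3,4)$. So $y_p^2\eta_p$ has bidegree $(3,0)$.

\begin{lemma}\label{lem:eta}
The following hold up to homotopy.
\begin{enumerate}
\item The $\eta_p$ anticommute, and they commute in the graded sense with all closed morphisms.
\item At a point where two complexes are glued, the operators $\eta_p$ of the two sides agree.
\item If $p,p'$ are the two ends of an arc, or of a strand of a crossing, then $y_p=y_{p'}$ and $\eta_p=\eta_{p'}$.
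\item On any object of $\cT_n$, the sum of $y_p^2\eta_p$ over the bottom points equals the sum over the top points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Differentiate $d^2=w$ twice, and $[d,f]=0$ once. The second statement also shows that the choice of bases does not matter.

(2) The difference of the two operators $h_p$ is $\pm\partial d/\partial y_p$, where $d$ is the total differential. This is the commutator of $d$ with the operator $\partial/\partial y_p$, which acts on the glued complex because $y_p$ is internal.

(3) The claim on $y$ is visible on short models. On an arc, $h_p=h_{p'}=\partial_\theta$. On a crossing $\epsilon_p=\epsilon_{p'}$, and the derivation $\partial/\partial y_p+\partial/\partial y_{p'}$ kills $u$ and $b$. So $h=h_p+h_{p'}$ is, up to sign, a saddle. Since $[d,h]=x_p+x_{p'}$, we get
$$\eta_p-\eta_{p'}=(x_p-x_{p'})h-[d,hh_{p'}].$$
The first term vanishes because a saddle is connected.

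(4) Let $\varpi_X\in\Hom^3(X,X)$ be the difference of the two sums. It is natural in $X$ by (1), additive under products by (2), and zero on $I$ and $\Delta^-$ by (3). It suffices to treat $X=T$. Let $\pi:T\to I$ be the projection in \eqref{eq:minus}, ignoring shifts. As $\varpi_T$ vanishes on $\Delta^-$, we can write $\varpi_T=\varphi\pi$ with $\varphi\in\Hom^3(I,T)$. Then $\pi\varphi\pi=\varpi_I\pi=0$, so $\pi\varphi$ comes from $\Hom^2(\Delta^-,I)=\Hom^2(I,\Delta^+)$. This group is zero by Lemma \ref{lem:ext}. Therefore $\varphi$ comes from $\Hom^3(I,\Delta^-)$, which is also zero.
\end{proof}

Let $D$ be a closed singular diagram. Its curved complex is an ordinary complex, free of finite rank over the ring $P$ of the variables at all the cut points. Let $W(D)$ be its cohomology.

\begin{defi}
Given a set of \emph{marked} cut points of $D$, let
$$\omega=\sum_{p\text{ marked}}y_p^2\,\eta_p:W(D)\to W(D),\qquad \cH(D)=\ker\omega/\operatorname{im}\omega .$$
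\end{defi}

By Lemma \ref{lem:eta}, $\omega^2=0$, and a marked point can slide through a crossing without changing $\omega$. Moreover, a closed morphism supported in a disc with no marked point in its interior commutes with $\omega$, and so acts on $\cH$. In particular $\cH$ is invariant under the moves of Proposition \ref{prop:moves}. It is also defined for diagrams with boxes, and Corollary \ref{cor:box} applies to it.

\begin{lemma}\label{lem:iota}
There is an odd $P$-linear operator $\iota$ on $W(D)$ with $[\iota,\eta_p]=1$ for every cut point $p$.
\end{lemma}
\begin{proof}
Change Bar-Natan's category by setting two dots equal to a parameter $\lambda$ instead of $0$. The relations \eqref{eq:rel} still hold. So the formulas of Subsection \ref{sub:formulas} define a complex, free over $P[\lambda]$, with differential $d+\lambda d'+\cdots$. The operator $x_ph_p$ becomes $\eta_p+\lambda\eta'_p+\cdots$, and by \eqref{eq:eta} its commutator with the differential is now $x_p^2=\lambda$. Taking the coefficients of $\lambda$ gives
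$$[d,d']=0,\qquad [d',\eta_p]+[d,\eta_p']=1 .$$
Let $\iota$ be the operator induced by $d'$.
\end{proof}

A \emph{circuit} of $D$ is a closed path which goes straight through the crossings and passes from one side of each singular vertex it meets to the other.

\begin{teo}[Finiteness]\label{teo:finite}
If every circuit of $D$ contains a marked point, then $\cH(D)$ is finite-dimensional.
\end{teo}
\begin{proof}
The $P$-module $\cH(D)$ is finitely generated. So it suffices to show that, after extending scalars to $\mathbb{C}$, its localization at every point other than the origin is zero. Such a point labels the cut points by complex numbers, not all zero. The short models show that the localized complex is acyclic unless the following holds: the labels are constant along arcs and strands of crossings, and the two sides of each singular vertex carry the same unordered pair of labels. Assume this, and let $c\neq0$ be one of the labels.

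Consider a singular vertex with labels $c$ and $c'\ne c$. After localization, one of the two outer terms of \eqref{eq:plus} is acyclic, so we can replace the vertex by $I$ or by a crossing. Once this is done at all such vertices, the strands labelled $c$ form a closed singular diagram $D_c$, which meets the rest $D'$ only at crossings. The two labels at each of these crossings are different. So we can change the crossings until $D_c$ lies above $D'$. Then we pull $D_c$ away from $D'$, using Proposition \ref{prop:moves} and sliding the marked points through crossings.

All these isomorphisms commute with $\omega$ and with the variables along the strands. So the localized module becomes a localization of $W(D_c)\otimes W(D')$, with $\omega$ the sum of the operators of the two factors. Let $\iota$ be the operator of Lemma \ref{lem:iota} on the first factor. Then
$$[\iota,\omega]=\sum_{p\text{ marked},\ p\in D_c}y_p^2 .$$
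The diagram $D_c$ contains a circuit of $D$, so it has $N\ge1$ marked points. At our point the right-hand side takes the value $Nc^2\neq0$. It is therefore invertible, and $\omega$ is exact.
\end{proof}

\section{Categorification}\label{sec:main}
Fix a diagram of $(G,col)$. A \emph{boxed cable} $F$ is its cable with the following additions, made away from the crossings.
\begin{itemize}
\item Each edge $e$ carries at least one box $T_{n_e}$.
\item Each angle $\alpha$ carries any number of boxes $T_{n_\alpha}$.
\item On each edge, the $n_e$ points on one side of one of its boxes are marked.
\end{itemize}
Let $b(F)$ be the product of the $[n]!$ over all the boxes $T_n$ of $F$.

\begin{prop}\label{prop:cable}
The space $\cH(F)$ is finite-dimensional, and
$$\chi(\cH(F))=b(F)\,\langle G,col\rangle .$$
Its two-variable Poincar\'e polynomial, divided by $b(F)$, depends only on the isotopy class of $(G,col)$.
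\end{prop}
\begin{proof}
Replace the boxes by words containing them as summands. Every circuit runs along a whole edge of $G$, so it contains a marked point. Finiteness follows from Theorem \ref{teo:finite}.

Each degree $j$ of $W$ is finite-dimensional and $\omega$ has bidegree $(3,0)$, so $\chi(\cH)=\chi(W)$. Count generators in Subsection \ref{sub:formulas}. An arc contributes $1-q^{-2}$ times itself. A crossing contributes $(1-q^{-2})^2$ times its Kauffman expansion, and a singular vertex contributes $(1-q^{-2})^2([2]\one+U)$. A circle contributes $-[2]$ and each cut point contributes $(1-q^{-2})^{-1}$. There are half as many cut points as ends of pieces, so the factors $1-q^{-2}$ cancel. Thus $\chi(W)$ is the Kauffman bracket of the singular diagram, with $E_s$ read as $[2]\one+U_s$.

The rule $[B_s]\mapsto[2]\one+U_s$ is the standard homomorphism from the Hecke algebra to the Temperley--Lieb algebra. Since $\chi$ is additive, a box contributes the image $z$ of $[B_{w_0}]$. From $[B_{w_0}][B_s]=[2][B_{w_0}]$ we get $zU_s=0$. The coefficient of $\one$ in $z$ is the graded rank of $B_{w_0}$, which is $[n]!$. Hence $z=[n]!\,JW_n$. The formula for $\chi$ follows, since $JW_n$ absorbs smaller projectors.

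By Corollary \ref{cor:box}(1) and Lemma \ref{lem:eta}, boxes and rows of marked points slide along the edges through crossings, and the rows pass through the boxes of their edge. By Corollary \ref{cor:box}(2), absorbing one box in another does not change the quotient of the Poincar\'e polynomial by $b(F)$. So we may assume there is one box on each edge and none on the angles, and the positions of the boxes are irrelevant.

Diagrams of isotopic framed graphs are related by planar isotopy, the second and third Reidemeister moves, cancellation of opposite kinks, and passing a strand over or under a vertex \cite{Tu}. Slide the boxes and the marked points out of the disc where a move takes place. In that disc the two cables are isotopic as framed tangles, and Proposition \ref{prop:moves} applies.
\end{proof}

It remains to divide by the factorials. Call $F$ \emph{fine} if it has the following boxes:
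\begin{itemize}
\item one on each of the four arms of each crossing of the diagram of $G$;
\item one at each end of each non-closed edge;
\item two on each angle;
\item three more on each closed edge.
\end{itemize}
All of these are distinct. A \emph{connection} $\kappa$ is a band of parallel strands joining two consecutive boxes along an edge or an angle. Let $n_\kappa$ be its number of strands. A connection passes through at most one crossing of the diagram of $G$.

A non-closed edge has one more box than connections, an angle has two boxes and three connections, and a closed edge has equal numbers of each. Therefore
\begin{equation}\label{eq:count}
\frac{b(F)}{\prod_\kappa[n_\kappa]!}=\frac{\prod_{e\text{ non-closed}}[n_e]!}{\prod_\alpha[n_\alpha]!}\,.
\end{equation}

\begin{prop}\label{prop:matrix}
If $F$ is fine, there is a bigraded vector space $H$ such that
$$\cH(F)\cong\Big(\prod_\kappa[n_\kappa]!\Big)H .$$
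\end{prop}
\begin{proof}
Let $X_\kappa$ be the complex of a small disc containing $\kappa$, its two boxes, and its crossing if there is one. This disc can be read from bottom to top as a product of boxes and crossings. Indeed, a connection always occupies a whole side of at least one of its boxes, and a transverse cable can be drawn from the bottom left to the top right. By Corollary \ref{cor:box}(1), $X_\kappa$ is the product of an object of some $\cT_n$ and a braid.

Let $Y$ be the set of variables on the strands of $\kappa$, and let $\Lambda\subset\mq[Y]$ be the ring of symmetric polynomials. The bimodules of both boxes are induced from $\Lambda$ to $\mq[Y]$, so
$$V(X_\kappa)=M\otimes_\Lambda\mq[Y]\otimes_\Lambda M'$$
for some modules $M,M'$ over $\Lambda$ and the boundary variables. Choose a graded subspace $L_\kappa$ with $\mq[Y]=L_\kappa\otimes\Lambda$. Its graded dimension is $[n_\kappa]!$, up to a shift. The matrix algebra $\operatorname{End}(L_\kappa)$ acts on $V(X_\kappa)$ through the middle factor. By Corollary \ref{cor:box}(4) the action lifts uniquely to $X_\kappa$, up to homotopy. So $\operatorname{End}(L_\kappa)$ acts on $W(F)$.

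This action commutes with $\omega$. If a row of marked points meets the interior of the disc, move it to the far side of the adjacent box by Lemma \ref{lem:eta}(4). Then apply Lemma \ref{lem:eta}(1).

The actions for two different connections commute with each other. This is clear if their discs are disjoint. Otherwise the two connections share a box or a crossing, and their union lies in a disc of one of the following types:
\begin{itemize}
\item three boxes stacked vertically, with at most one transverse cable;
\item the box at the end of an edge, with the boxes of its two angles side by side on top of it;
\item four boxes around a crossing.
\end{itemize}
The two boxes on each angle were inserted so that no other case occurs. Each of these discs is again a product of an object of $\cT_n$ and a braid, so commutation can be checked after applying $V$. There the two algebras act on different tensor factors $\mq[Y]$, and so they commute.

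Thus $\cH(F)$ is a graded module over $\operatorname{End}(\bigotimes_\kappa L_\kappa)$. It is therefore of the form $\bigotimes_\kappa L_\kappa\otimes H$.
\end{proof}

\begin{defi}
$H(G,col)$ is the space $H$ of Proposition \ref{prop:matrix}. Up to a shift, it is the image in $\cH(F)$ of a product of rank one idempotents of the algebras $\operatorname{End}(L_\kappa)$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:matrix}, the Poincar\'e polynomial of $H(G,col)$ is the invariant of Proposition \ref{prop:cable} multiplied by the factor \eqref{eq:count}. That factor depends only on the abstract colored graph. This proves finiteness and (1). It is also the factor in \eqref{eq:norm}, which proves (2).

For (3), we compute the effect of a change of framing on a boxed cable. A positive full twist on an edge with $n$ strands inserts a braid with $n(n-1)$ positive crossings and a positive kink on each strand. Slide the braid to a box of the edge, with the marked points on the other side of the box. By Corollary \ref{cor:box}(3) and Proposition \ref{prop:moves}, the bidegree is shifted by
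$$\Big(0,\frac{n(n-1)}2\Big)+n\Big(1,\frac32\Big)=\Big(n,\frac{n(n+2)}2\Big).$$
For $n=2c$ this is the stated shift.

Two diagrams of the same unframed graph are related by the moves already considered, by kinks, and by the move which crosses two edges next to their common vertex \cite{Ka}. For this last move, turn a small ball around the vertex by a half turn about the third edge. This shows that the cable of the crossed vertex is isotopic, as an unframed tangle, to the cable of the plain vertex with a half-twist braid in each of its three legs. The isotopy changes the complex by a shift, and the boxes absorb the three braids up to another shift.
\end{proof}

\subsection{Examples}
\begin{example}[The unknot]
Cut the unknot, colored by $\frac12$, at its marked point. Its complex is $\mq[x]/(x^2)\otimes\mq[y]\otimes\Lambda[\theta]$ with $d=x\theta$. So $W$ is free over $\mq[y]$ on $\theta$ and $x$, and $\omega(\theta)=y^2x$. Hence $H$ has basis $x,yx$, in bidegrees $(1,1)$ and $(1,-1)$, and its Euler characteristic is $-[2]$.
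\end{example}

\begin{example}[Knots]\label{ex:knot}
Let $k$ be a knot colored by $\frac12$. All the factorials are $1$ and the boxes are arcs. Remove a small arc containing the marked point. On the remaining long knot the Koszul generators identify all the variables, and $a$ becomes $0$ at each crossing. Gluing the arc back gives $W=\mq[y]\otimes Z$. Here $Z$ is the cohomology of the cone of $x$ on the Khovanov complex $C$ of $k$, and $\eta=x\partial_\theta$ acts on $Z$.

By Lemma \ref{lem:iota}, $\eta$ is exact on $Z$. Hence $H(k,\frac12)=\eta Z\otimes\mq[y]/(y^2)$, and $\dim H(k,\frac12)=\dim Z$.

The deformation $C_\lambda$ of $C$ is a complex of free $\mq[x]$-modules, with $\lambda=x^2$. So the cone of $x$ on $C=C_\lambda/(x^2)$ is quasi-isomorphic to $C_\lambda$ tensored with the Koszul complex of $(x,x^2)$. This is quasi-isomorphic to two copies of the reduced complex $C_\lambda/(x)$. Therefore
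$$\dim H(k,\tfrac12)=2\dim\widetilde{Kh}(k;\mq).$$
In particular $H$ detects the unknot, by the theorem of Kronheimer and Mrowka \cite{KM}.
\end{example}

\begin{thebibliography}{AMRW}
\bibitem[AMRW]{AMRW} P. Achar, S. Makisumi, S. Riche, G. Williamson, \emph{Koszul duality for Kac--Moody groups and characters of tilting modules}, J. Amer. Math. Soc. 32 (2019).
\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen, W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).
\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).
\bibitem[BS]{BS} J. Batson, C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).
\bibitem[BY]{BY} R. Bezrukavnikov, Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).
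\bibitem[Ca]{Ca} S. Cautis, \emph{Remarks on coloured triply graded link invariants}, Algebr. Geom. Topol. 17 (2017).
\bibitem[CK]{CK} B. Cooper, V. Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. 3 (2012).
\bibitem[Co]{Co} F. Costantino, \emph{Integrality of Kauffman brackets of trivalent graphs}, arXiv:0908.0542.
\bibitem[FSS]{FSS} I. Frenkel, C. Stroppel, J. Sussan, \emph{Categorifying fractional Euler characteristics, Jones--Wenzl projectors and $3j$-symbols}, Quantum Topol. 3 (2012).
\bibitem[GV]{GV} S. Garoufalidis, R. van der Veen, \emph{Asymptotics of classical spin networks}, arXiv:0902.3113.
\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).
\bibitem[Ho]{Ho} M. Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019).
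\bibitem[Ka]{Ka} L. Kauffman, \emph{Invariants of graphs in three-space}, Trans. Amer. Math. Soc. 311 (1989).
\bibitem[KL]{KL} L. Kauffman, S. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Ann. of Math. Studies 134 (1994).
\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).
\bibitem[Kh2]{Kh2} M. Khovanov, \emph{Categorifications of the colored Jones polynomial}, J. Knot Theory Ramifications 14 (2005).
\bibitem[KR]{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).
\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).
\bibitem[QRS]{QRS} H. Queffelec, D. Rose, A. Sartori, \emph{Annular evaluation and link homology}, arXiv:1802.04131.
\bibitem[RW]{RW} L.-H. Robert, E. Wagner, \emph{Symmetric Khovanov--Rozansky link homologies}, J. \'Ec. polytech. Math. 7 (2020).
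\bibitem[Ro]{Ro} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014).
\bibitem[So]{So} W. Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).
\bibitem[Tu]{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter (1994).
\end{thebibliography}
\end{document}
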